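\documentclass[a4paper,10pt,twoside,notitlepage]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{rmk*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\D}{\Delta}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Real}{Re}
\numberwithin{equation}{section}

\title[A short proof of the transfer of stability]{A short proof of the transfer of stability from the local to the fractional Calder\'on problem with exterior measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Baers and R\"uland that the exterior data of the fractional anisotropic Calder\'on problem stably determine the local Dirichlet-to-Neumann map. We test the data with two radial bump functions and continue the result holomorphically in their squared radius. The Green function of the local operator then appears as the leading coefficient at infinity. No extension problem, Carleman estimate or Runge approximation is used. The argument applies to bounded measurable coefficients and improves the modulus of continuity from a double to a single logarithm.
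\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This article is concerned with the passage from fractional exterior measurements to classical boundary measurements for the conductivity equation. That the former determine the latter was shown in \cite{GU21,CGRU23}. Baers and R\"uland \cite{BR26} made this reduction quantitative, with a double logarithmic modulus, by combining quantitative unique continuation for a degenerate elliptic equation with quantitative Runge approximation. Our purpose is to replace both of these ingredients by one explicit formula and a classical estimate for holomorphic functions of one variable.

\subsection{Set-up}

We work in the geometric setting of \cite{BR26}. Throughout, $n\geq 3$ and $s\in(0,1)$. The sets $\Omega,\Omega_1,W\subset\R^n$ are non-empty, open, bounded and Lipschitz, $\R^n\setminus\Omega$ is connected, $\Omega\Subset\Omega_1$ and $\overline W\subset\Omega_e:=\R^n\setminus\overline\Omega$. Since $\p\Omega$ is locally a Lipschitz graph, $\Omega_e$ is connected as well. Let $a\in L^\infty(\R^n,\R^{n\times n}_{\mathrm{sym}})$ be uniformly elliptic.

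The data of the \emph{classical Calder\'on problem} on $\Omega_1$ are given by the map $\Lambda^a_{1,\Omega_1}:H^{\frac12}(\p\Omega_1)\to H^{-\frac12}(\p\Omega_1)$,
\[
\langle\Lambda^a_{1,\Omega_1}g_1,g_2\rangle:=\int_{\Omega_1}a\nabla v\cdot\nabla w\,dx .
\]
Here $v\in H^1(\Omega_1)$ is the weak solution of $\nabla\cdot a\nabla v=0$ with trace $g_1$, and $w\in H^1(\Omega_1)$ is any function with trace $g_2$.

For the \emph{fractional Calder\'on problem}, let $L=-\nabla\cdot a\nabla$ be the self-adjoint operator on $L^2(\R^n)$ with form domain $H^1(\R^n)$. Its powers are defined spectrally, which agrees with the definition by extension used in \cite{BR26}, see \cite{ST10}. For an open set $O$, let $\widetilde H^s(O)$ be the closure of $C_c^\infty(O)$ in $H^s(\R^n)$. Given $f\in\widetilde H^s(W)$, let $u^f\in f+\widetilde H^s(\Omega)$ be the weak solution of $L^su^f=0$ in $\Omega$. The data are
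\[
\Lambda_s^a:\widetilde H^s(W)\to H^{-s}(W),\qquad f\mapsto (L^su^f)|_W .
\]

\subsection{Main results}

We impose two conditions on the coefficients.

\medskip
\textbf{Assumption (H1):} For a given $\theta\in(0,1)$, we have $\theta\Id\leq a\leq\theta^{-1}\Id$ almost everywhere.

\medskip
\textbf{Assumption (H2):} We have $a=\Id$ in $\Omega_e$.

\medskip
These are the conditions (A1) and (A3) of \cite{BR26}. We write $\mathcal A(\theta)$ for the set of all $a\in L^\infty(\R^n,\R^{n\times n}_{\mathrm{sym}})$ which satisfy them.

\begin{thm}\label{thm:main}
There exist $C,\beta>0$ with the following property. If $a_1,a_2\in\mathcal A(\theta)$, $\varepsilon\in(0,\frac12]$ and
\begin{equation}\label{eq:small}
\|\Lambda_s^{a_1}-\Lambda_s^{a_2}\|_{\widetilde H^s(W)\to H^{-s}(W)}\leq\varepsilon,
\end{equation}
then
\[
\|\Lambda_{1,\Omega_1}^{a_1}-\Lambda_{1,\Omega_1}^{a_2}\|_{H^{\frac12}(\p\Omega_1)\to H^{-\frac12}(\p\Omega_1)}\leq C|\log\varepsilon|^{-\beta}.
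\]
The exponent $\beta$ depends only on $n,\Omega,\Omega_1,W$. The constant $C$ depends in addition on $s$ and $\theta$.
\end{thm}

Since $|\log\ell|\leq\ell$ for $\ell\geq\log2$, the right hand side is at most $C\big|\log|\log\varepsilon|\big|^{-\beta}$. Hence Theorem \ref{thm:main} contains both the anisotropic and the isotropic result of \cite[Theorems 1.1 and 1.2]{BR26}, with $\mu=1/\beta$ in their notation. It does not require their $C^2$ regularity, their lower bound on the Ricci curvature, or the agreement of $a_1$ and $a_2$ near $\p\Omega$. We make no claim that the remaining logarithm is necessary.

For isotropic coefficients, one logarithm is accordingly removed from the triple logarithmic estimate of \cite[Corollary 1.3]{BR26}.

\begin{cor}\label{cor:iso}
Let $\alpha\in(0,1)$, $M>0$, and let $a_j=\gamma_j\Id\in\mathcal A(\theta)$ with $\|\gamma_j\|_{C^{1,\alpha}(\R^n)}\leq M$ for $j\in\{1,2\}$. If \eqref{eq:small} holds with $\varepsilon\in(0,\frac12]$, then
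\[
\|\gamma_1-\gamma_2\|_{L^\infty(\R^n)}\leq C\big(\log(2+|\log\varepsilon|)\big)^{-\sigma}.
\]
Here $\sigma>0$ depends only on $n,\alpha$, and $C$ only on $n,s,\theta,\alpha,M,\Omega,W$.
\end{cor}

\subsection{Main ideas and outline of the argument}

Let $R(\tau;x,y)$ be the kernel of $(L+\tau)^{-1}$ and let $G=R(0;\cdot,\cdot)$ be the Green function. We use as exterior data two radial bump functions $\phi_{x,r}$, $\phi_{z,r}$ of radius $r$, centered at distinct points $x,z\in W$. By the mean value property, averaging $R$ against such a bump only multiplies it by $P(-r^2\tau)$, where $P$ is an entire function which decays rapidly on the \emph{positive} axis. With $\zeta=-r^2$, this leads to
\[
-\langle\Lambda_s^a\phi_{x,r},\phi_{z,r}\rangle=c_s\int_0^\infty\tau^sP(\zeta\tau)^2R(\tau;x,z)\,d\tau+\text{a term bilinear in two similar integrals}.
\]
The last term accounts for the equation imposed in $\Omega$.

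The right hand side is holomorphic in $\zeta$ near $0$, and rescaling $\tau$ continues it to the right half-plane. For large $\zeta=T>0$, each integral concentrates on $\tau\lesssim1/T$ and is of size $T^{-1-s}$. The bilinear term is therefore $O(T^{-2-2s})$, while the first term is asymptotic to a positive multiple of $T^{-1-s}G(x,z)$. An error $\varepsilon$ at negative $\zeta$ grows to at most $C\varepsilon^{c/T}$ at $\zeta=T$. Choosing $T\sim|\log\varepsilon|^{1/2}$ gives our first and main ingredient, a logarithmic estimate for the difference of the Green functions on a pair of balls (Proposition \ref{prop:Green}).

The second ingredient is standard. This difference is harmonic in $\Omega_e\times\Omega_e$, and it controls the difference of the local Dirichlet-to-Neumann maps with a H\"older modulus (Proposition \ref{prop:local}).

\subsection{Comparison to the extension approach}

In \cite{BR26} the exterior datum is first kept fixed, and smallness is propagated through the extended half-space by a boundary-bulk inequality and Carleman estimates. Then the datum is varied by a Runge approximation, which requires an adjoint problem and a second propagation argument. Each of the two stages costs a logarithm. Here the single parameter $\zeta$ acts on both arguments of $\langle\Lambda_s^a\,\cdot,\cdot\rangle$ at once, so that there is only one such stage. The only information which we use on the fractional Dirichlet problem in $\Omega$ is its $L^2$ bound, and the only non-elementary input on $L$ is the classical Gaussian bound for its heat kernel, which also enters \cite{BR26}.

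\subsection{Relation to the literature}

The fractional Calder\'on problem was introduced in \cite{GSU20}, and logarithmic stability for the potential was proved in \cite{RS20}. The closest work to ours is \cite{BR26}, to which the formulation of the result and its first proof are due. It was preceded by the qualitative reductions \cite{GU21,CGRU23} and by the quantitative reduction for source-to-solution data in \cite{BR25}.

Holomorphic continuation is a classical route to the antilocality of fractional powers, see for instance \cite{SG65}. In inverse problems, \cite{F21,FGKU21} exploit the locality of integer powers to obtain moments of the heat kernel, from which the kernel is recovered by analyticity. This was extended to exterior data in \cite{FGKRSU25}, and a local resolvent is recovered on closed manifolds in the presence of a potential in \cite{FKU26}. These are uniqueness results. Our use of the mean value property is a relative of their moment argument, since the Taylor coefficients in $\zeta$ of the integrals above are moments of the resolvent. The step from Green functions to Dirichlet-to-Neumann maps follows the idea of Alessandrini and Kim \cite{AK12} and uses Alessandrini's identity \cite{A88}. To our knowledge, the continuation in the radius, and the observation that it suppresses the contribution of the Dirichlet problem in $\Omega$, are new.

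\subsection{Outline of the article}

Section \ref{sec:prel} recalls the facts on $L^s$ and on the resolvent which we need. In Section \ref{sec:Green} we recover the Green function, and in Section \ref{sec:local} we pass to the local data. Section \ref{sec:proofs} combines the two estimates. The appendix contains proofs of two textbook facts on constant coefficient equations.

\section{Preliminaries}\label{sec:prel}

Let $a\in\mathcal A(\theta)$. We write $(u,v):=\int_{\R^n}uv\,dx$. The constants $C,c>0$ may change from line to line and depend only on $n,s,\theta$ and the fixed sets. When two coefficients $a_1,a_2$ are considered, the associated objects carry the index $j\in\{1,2\}$.

\subsection{The fractional Dirichlet-to-Neumann map}

Set $\mathcal B(u,v):=(L^{s/2}u,L^{s/2}v)$. By (H1) and the operator monotonicity of $\lambda\mapsto\lambda^s$ (the Heinz inequality), this form has domain $H^s(\R^n)$ and $\mathcal B(v,v)\geq\theta^s\|(-\D)^{s/2}v\|_{L^2}^2$. The Sobolev and H\"older inequalities thus give $\|v\|_{L^2}^2\leq C\mathcal B(v,v)$ for $v\in\widetilde H^s(\Omega)$. Hence, for $h\in L^2(\Omega)$ there is a unique $Sh\in\widetilde H^s(\Omega)$ with $\mathcal B(Sh,v)=\int_\Omega hv\,dx$ for all $v\in\widetilde H^s(\Omega)$, and
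\begin{equation}\label{eq:S}
\|Sh\|_{L^2(\Omega)}\leq C\|h\|_{L^2(\Omega)}.
\end{equation}
We extend $S$ complex linearly.

By (H2), every $f\in C_c^\infty(\Omega_e)$ lies in the domain $D(L)$, with $Lf=-\D f$. In particular $L^sf\in L^2(\R^n)$. For $f,g\in C_c^\infty(W)$ we therefore have $u^f=f-S(L^sf|_\Omega)$ and
\begin{equation}\label{eq:DN}
\langle\Lambda_s^af,g\rangle=\mathcal B(u^f,g)=(L^sf,g)-\int_\Omega S(L^sf|_\Omega)\,L^sg\,dy.
\end{equation}
The spectral theorem gives Balakrishnan's formula \cite{B60}, an absolutely convergent integral in $L^2(\R^n)$:
\begin{equation}\label{eq:Bal}
L^sf=c_s\int_0^\infty\tau^{s-1}\big(f-\tau(L+\tau)^{-1}f\big)\,d\tau,\qquad c_s:=\frac{\sin(\pi s)}{\pi},\quad f\in D(L).
\end{equation}

\subsection{The resolvent kernel}

By the theorems of Nash and Aronson (\cite{N58,A67}, see also \cite[Corollary 3.2.8]{D89}), under (H1) the semigroup $e^{-tL}$ has a continuous symmetric kernel with
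\begin{equation}\label{eq:heat}
0\leq K_t(x,y)\leq Ct^{-n/2}e^{-c|x-y|^2/t},\qquad t>0,
\end{equation}
where $C,c$ depend only on $n,\theta$. For $x\neq y$ and $\Real\tau\geq0$ we put
\[
R(\tau;x,y):=\int_0^\infty e^{-t\tau}K_t(x,y)\,dt,\qquad G(x,y):=R(0;x,y).
\]
The function $R$ is continuous, symmetric in $x,y$, and holomorphic in $\Real\tau>0$. For $\tau>0$ it is the kernel of $(L+\tau)^{-1}$, and $0\leq R\leq G\leq C|x-y|^{2-n}$. If $w\in D(L)$ has compact support, then so does $Lw$, and
\begin{equation}\label{eq:inverse}
w(x)=\int_{\R^n}G(x,y)\,Lw(y)\,dy\quad\text{for almost every }x.
\end{equation}
Indeed, as $\tau\downarrow0$, the function $(L+\tau)^{-1}Lw$ tends to $w$ in $L^2$ because $\ker L=\{0\}$, and it tends to the right hand side almost everywhere by dominated convergence.

\begin{lem}\label{lem:R}
Let $d>0$. There exist $C,\delta>0$, depending only on $n,\theta,d$, such that for $|x-y|\geq d$
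\begin{alignat}{2}
|R(\tau;x,y)|&\leq C &&\quad\text{if }\Real\tau\geq0,\label{eq:R1}\\
|R(\tau;x,y)|&\leq Ce^{-\delta\sqrt\tau} &&\quad\text{if }\tau>0,\label{eq:R2}\\
|R(\tau;x,y)-G(x,y)|&\leq C\sqrt\tau &&\quad\text{if }\tau>0.\label{eq:R3}
\end{alignat}
\end{lem}

\begin{proof}
As $n\geq3$, \eqref{eq:heat} implies $K_t(x,y)\leq Ct^{-3/2}e^{-2c/t}$ for $|x-y|\geq d$, with new constants. This is integrable in $t$, which gives \eqref{eq:R1}. For \eqref{eq:R2} use $t\tau+c/t\geq2\sqrt{c\tau}$, and for \eqref{eq:R3} use $\int_0^\infty t^{-3/2}(1-e^{-t\tau})\,dt=2\sqrt{\pi\tau}$.
\end{proof}

\subsection{Radial test functions}

Fix a radial function $0\leq\phi\in C_c^\infty(B_1(0))$ with $\int\phi=1$, and define
\[
\phi_{x,r}(y):=r^{-n}\phi\Big(\frac{y-x}{r}\Big),\qquad P(\zeta):=\int_{\R^n}\phi(y)\cos\big(\sqrt\zeta\,y_1\big)\,dy.
\]
Since the cosine is even, $P$ is entire. Moreover $P(0)=1$ and $|P(\zeta)|\leq e^{\sqrt{|\zeta|}}$. For $\tau\geq0$, the value $P(\tau)$ is the Fourier transform of $\phi$ at $\sqrt\tau e_1$. It is thus real and decays faster than any power of $\tau$.

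\begin{lem}\label{lem:mean}
Let $\tau>0$, $\overline{B_r(x)}\subset\Omega_e$ and $y\in\R^n\setminus\overline{B_r(x)}$. Then
\[
\int_{\R^n}R(\tau;y,x')\,\phi_{x,r}(x')\,dx'=P(-r^2\tau)\,R(\tau;x,y).
\]
\end{lem}

\begin{proof}
For $\eta\in C_c^\infty(\Omega_e\setminus\{y\})$ we have $(L+\tau)^{-1}(\tau-\D)\eta=\eta$. Both sides are continuous near $y$. Evaluating them at $y$ shows that $u:=R(\tau;y,\cdot)$ solves $\D u=\tau u$ in $\Omega_e\setminus\{y\}$ in the sense of distributions. So $u$ is smooth there, and the claim is the mean value property of this equation (Lemma \ref{lem:app_mean}).
\end{proof}

\section{Stable recovery of the Green function}\label{sec:Green}

Choose $x_0,z_0\in W$ and $d>0$ such that $B_{3d}(x_0)$ and $B_{3d}(z_0)$ are disjoint subsets of $W$. Set $B:=B_d(x_0)$ and $B':=B_d(z_0)$. The goal of this section is the following estimate.

\begin{prop}\label{prop:Green}
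Under the assumptions of Theorem \ref{thm:main},
\[
|G_1(x,z)-G_2(x,z)|\leq C|\log\varepsilon|^{-1/4}\qquad\text{for all }x\in B,\ z\in B'.
\]
\end{prop}

\subsection{Holomorphic continuation in the radius}

With $\delta$ from Lemma \ref{lem:R}, let
\[
\rho:=\min\{d,\delta/4\},\qquad U:=\{\zeta\in\C:|\zeta|<\rho^2\}\cup\{\zeta\in\C:\Real\zeta>0\},\qquad \kappa:=c_s\int_0^\infty\tau^sP(\tau)^2\,d\tau>0.
\]
These objects are the same for all $a\in\mathcal A(\theta)$.

\begin{lem}\label{lem:key}
Let $a\in\mathcal A(\theta)$, $x\in B$ and $z\in B'$. There is a holomorphic function $\Psi$ on $U$ with $|\Psi|\leq C$ such that
\begin{alignat}{2}
\Psi(-r^2)&=-\langle\Lambda_s^a\phi_{x,r},\phi_{z,r}\rangle &&\quad\text{for }0<r<\rho,\label{eq:Psi1}\\
|T^{1+s}\Psi(T)-\kappa G(x,z)|&\leq CT^{-1/2} &&\quad\text{for }T\geq1.\label{eq:Psi2}
\end{alignat}
\end{lem}

\begin{proof}
We argue in three steps.

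\textit{Step 1: Construction of $\Psi$.} For $k\in\{1,2\}$, points $p,q\in\R^n$ with $|p-q|\geq d$, and $|\zeta|<\rho^2$, let
\begin{equation}\label{eq:J}
J_k(\zeta;p,q):=c_s\int_0^\infty\tau^sP(\zeta\tau)^kR(\tau;p,q)\,d\tau.
\end{equation}
Here $|P(\zeta\tau)|^k\leq e^{2\rho\sqrt\tau}\leq e^{\delta\sqrt\tau/2}$. By \eqref{eq:R2}, $J_k$ is holomorphic on the disc and bounded by $C$. For $0<\zeta<\rho^2$, a change of variables gives
\begin{equation}\label{eq:J2}
J_k(\zeta;p,q)=c_s\,\zeta^{-1-s}\int_0^\infty\tau^sP(\tau)^kR(\tau/\zeta;p,q)\,d\tau.
\end{equation}
If $\Real\zeta>0$, then $\Real(\tau/\zeta)>0$. So, by \eqref{eq:R1} and the decay of $P$, the right hand side of \eqref{eq:J2} is holomorphic in the right half-plane and bounded by $C|\zeta|^{-1-s}$. By the identity theorem it agrees with \eqref{eq:J} on the half-disc. Thus $J_k$ extends holomorphically to $U$, and
\begin{equation}\label{eq:Jbound}
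|J_k(\zeta;p,q)|\leq C(1+|\zeta|)^{-1-s},\qquad\zeta\in U.
\end{equation}
The points $x,z$ have distance at least $d$ from each other and from $\Omega$. By \eqref{eq:Jbound} and Cauchy's formula, $J_1(\zeta;x,\cdot)$ and $J_1(\zeta;z,\cdot)$ are holomorphic in $\zeta$ with values in $L^2(\Omega)$. We define
\begin{equation}\label{eq:Psi}
\Psi(\zeta):=J_2(\zeta;x,z)+\int_\Omega\big(SJ_1(\zeta;x,\cdot)\big)(y)\,J_1(\zeta;z,y)\,dy.
\end{equation}
This function is holomorphic on $U$, and it is bounded by \eqref{eq:S} and \eqref{eq:Jbound}.

\textit{Step 2: The values on the negative axis.} Let $0<r<\rho$, $f:=\phi_{x,r}$ and $g:=\phi_{z,r}$. Then $\overline{B_r(x)}\subset B_{2d}(x_0)$ and $\overline{B_r(z)}\subset B_{2d}(z_0)$. In particular $f,g\in C_c^\infty(W)$, and $f$ vanishes on $\Omega\cup B_{2d}(z_0)$. For almost every $y$ in this set, \eqref{eq:Bal} and Lemma \ref{lem:mean} give
\[
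L^sf(y)=-c_s\int_0^\infty\tau^s\big((L+\tau)^{-1}f\big)(y)\,d\tau=-J_1(-r^2;x,y).
\]
In the same way, $L^sg=-J_1(-r^2;z,\cdot)$ in $\Omega$. By Fubini's theorem and Lemma \ref{lem:mean}, now applied to the ball $B_r(z)$,
\[
(L^sf,g)=-\int_{B_r(z)}J_1(-r^2;x,y)\,\phi_{z,r}(y)\,dy=-J_2(-r^2;x,z).
\]
Inserting these three identities into \eqref{eq:DN} yields \eqref{eq:Psi1}.

\textit{Step 3: The behaviour at infinity.} Let $T\geq1$. By \eqref{eq:J2} and \eqref{eq:R3},
\[
|T^{1+s}J_2(T;x,z)-\kappa G(x,z)|\leq C\int_0^\infty\tau^sP(\tau)^2\sqrt{\tau/T}\,d\tau\leq CT^{-1/2}.
\]
By \eqref{eq:S} and \eqref{eq:Jbound}, the integral in \eqref{eq:Psi} is at most $CT^{-2-2s}$ in modulus. This proves \eqref{eq:Psi2}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:Green}}

Let $I:=[-\rho^2/2,-\rho^2/4]$ and let $\omega$ be the harmonic measure of $I$ in the domain $U\setminus I$. It is a positive harmonic function there and depends only on $\rho$. The two-constants theorem (see \cite[Section 4.3]{R95}) states that if $F$ is holomorphic on $U$, with $|F|\leq1$ on $U$ and $|F|\leq\varepsilon$ on $I$, then $|F|\leq\varepsilon^\omega$ on $U\setminus I$. Harnack's inequality in the right half-plane gives $\omega(T)\geq\omega(1)/T$ for $T\geq1$. Hence, with $c:=\omega(1)$, every such $F$ satisfies
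\begin{equation}\label{eq:two}
|F(T)|\leq\varepsilon^{c/T},\qquad T\geq1.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:Green}]
Fix $x\in B$, $z\in B'$, and let $\Psi_j$ be the function from Lemma \ref{lem:key} for $a_j$. For $-r^2\in I$, the functions $\phi_{x,r}$, $\phi_{z,r}$ have $H^s$ norm at most $C$. Thus \eqref{eq:small} and \eqref{eq:Psi1} give $|\Psi_1-\Psi_2|\leq C\varepsilon$ on $I$. Also $|\Psi_1-\Psi_2|\leq C$ on $U$. We apply \eqref{eq:two} to $F=(\Psi_1-\Psi_2)/C$ and use \eqref{eq:Psi2} to obtain
\[
\kappa\,|G_1(x,z)-G_2(x,z)|\leq CT^{1+s}\varepsilon^{c/T}+CT^{-1/2},\qquad T\geq1.
\]
For $T=2|\log\varepsilon|^{1/2}\geq1$ we have $\varepsilon^{c/T}=e^{-cT/4}$, so that the right hand side is at most $CT^{-1/2}$.
\end{proof}

\begin{rmk*}
Only Dirichlet data supported in $B_{2d}(x_0)$ and measurements in the disjoint ball $B_{2d}(z_0)$ were used. Theorem \ref{thm:main} therefore remains true if data and measurements are taken on two arbitrary non-empty open subsets of $\Omega_e$. Moreover, \eqref{eq:Psi1} and \eqref{eq:Psi2} amount to the reconstruction formula $G(x,z)=\kappa^{-1}\lim_{T\to\infty}T^{1+s}\Psi(T)$.
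\end{rmk*}

\section{From the Green function to the local data}\label{sec:local}

The remaining step does not involve the fractional operator.

\begin{prop}\label{prop:local}
There exist $C>0$ and $\nu\in(0,1)$, with $\nu$ depending only on $n,\Omega,\Omega_1,W$, such that for all $a_1,a_2\in\mathcal A(\theta)$
\[
\|\Lambda_{1,\Omega_1}^{a_1}-\Lambda_{1,\Omega_1}^{a_2}\|_{H^{\frac12}(\p\Omega_1)\to H^{-\frac12}(\p\Omega_1)}\leq C\|G_1-G_2\|_{L^2(B\times B')}^{\nu}.
\]
\end{prop}

\begin{proof}
Put $H:=G_1-G_2$. Fix $\chi\in C_c^\infty(\Omega_1)$ with $\chi=1$ near $\overline\Omega$. Then $E:=\supp\nabla\chi$ is a compact subset of $\Omega_e$.

\textit{Step 1: Reduction to $E\times E$.} Let $v_j\in H^1(\Omega_1)$ solve $\nabla\cdot a_j\nabla v_j=0$ with trace $g_j\in H^{\frac12}(\p\Omega_1)$, and let $w_j:=\chi v_j$. By (H2), $w_j\in D(L_j)$ and
\[
F_j:=L_jw_j=-2\nabla\chi\cdot\nabla v_j-v_j\D\chi .
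\]
Thus $F_j$ is supported in $E$, and the energy estimate gives $\|F_j\|_{L^2}\leq C\|g_j\|_{H^{1/2}(\p\Omega_1)}$. We use $v_2$ as the extension of $g_2$ in the definition of $\Lambda^{a_1}_{1,\Omega_1}$, and $v_1$ as the extension of $g_1$ in that of the symmetric map $\Lambda^{a_2}_{1,\Omega_1}$. As $\chi=1$ on the support of $a_1-a_2$, we find
\begin{align*}
\langle(\Lambda_{1,\Omega_1}^{a_1}-\Lambda_{1,\Omega_1}^{a_2})g_1,g_2\rangle
&=\int_{\R^n}(a_1-a_2)\nabla w_1\cdot\nabla w_2\,dx=(F_1,w_2)-(w_1,F_2)\\
&=-\int_{E\times E}H(x,z)F_1(x)F_2(z)\,dx\,dz,
\end{align*}
where the last equality follows from \eqref{eq:inverse}. So the norm to be estimated is at most $C\|H\|_{L^2(E\times E)}$.

\textit{Step 2: Propagation to $E\times E$.} The bound $|H(x,z)|\leq C|x-z|^{2-n}$ controls $H$ in $L^1$ of each compact subset of $\R^{2n}$. For $\eta\in C_c^\infty(\Omega_e)$ we have $L_1\eta=L_2\eta=-\D\eta$, so \eqref{eq:inverse} gives $\int H(x,z)\D\eta(z)\,dz=0$ for almost every $x$. Therefore $\D_zH=0$ and, by symmetry, $\D_xH=0$ as distributions on $\Omega_e\times\Omega_e$. By Weyl's lemma, $H$ coincides almost everywhere with a harmonic function on this connected open subset of $\R^{2n}$. The three-balls inequality for harmonic functions, in the form of Lemma \ref{lem:app_balls}, now yields $\|H\|_{L^2(E\times E)}\leq C\|H\|_{L^2(B\times B')}^\nu$.
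\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:Green} and \ref{prop:local} give the claim with $\beta=\nu/4$.
\end{proof}

For the corollary we use the following form of the classical stability estimate \cite{A88}, due to Caro, Garc\'ia and Reyes \cite{CGR13}. Let $\Omega_1$ be a ball, $\gamma_j\geq\theta$ and $\|\gamma_j\|_{C^{1,\alpha}(\overline{\Omega_1})}\leq M$. If the difference of the local Dirichlet-to-Neumann maps has norm at most $\eta\leq\frac12$, then $\|\gamma_1-\gamma_2\|_{L^\infty(\Omega_1)}\leq C|\log\eta|^{-\sigma}$, where $\sigma=\sigma(n,\alpha)>0$ and $C=C(n,\theta,\alpha,M,\Omega_1)$.

\begin{proof}[Proof of Corollary \ref{cor:iso}]
Take a ball $\Omega_1\Supset\Omega$ and write $\ell:=|\log\varepsilon|$. By Theorem \ref{thm:main} there is a constant $\ell_0\geq2$ such that for $\ell\geq\ell_0$ the estimate just quoted applies with $\eta=\ell^{-\beta/2}\leq\frac12$. Since $\gamma_1=\gamma_2$ outside of $\Omega_1$, this gives $\|\gamma_1-\gamma_2\|_{L^\infty(\R^n)}\leq C(\log\ell)^{-\sigma}$. For $\ell<\ell_0$ the claim follows from (H1) after enlarging $C$.
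\end{proof}

\appendix
\section{Two classical facts}

Both statements below are well known. We include the proofs to keep the article self-contained.

\begin{lem}\label{lem:app_mean}
Let $\tau>0$ and let $u$ be a smooth solution of $\D u=\tau u$ near $\overline{B_r(x)}\subset\R^n$. Then $\int u\,\phi_{x,r}\,dy=P(-r^2\tau)\,u(x)$.
\end{lem}

\begin{proof}
For the solution $\cosh(\sqrt\tau(y_1-x_1))$ this is the definition of $P$. After subtracting a multiple of it, we may assume that $u(x)=0$. By the divergence theorem, the mean $m(t)$ of $u$ over $\p B_t(x)$ satisfies
\[
m'(t)=\tau t^{1-n}\int_0^t\xi^{n-1}m(\xi)\,d\xi,\qquad m(0)=0.
\]
Thus $|m'(t)|\leq\tau\int_0^t|m(\xi)|\,d\xi$, and Gronwall's inequality gives $m=0$ on $[0,r]$. As $\phi$ is radial, the integral vanishes.
\end{proof}

\begin{lem}\label{lem:app_balls}
Let $Y\subset\R^m$ be open and connected, let $Y_0\subset Y$ be non-empty and open, and let $Q\subset Y$ be compact. There exist a compact set $Q'\subset Y$ and constants $C>0$, $\nu\in(0,1)$, depending only on these sets, such that every harmonic function $h$ on $Y$ satisfies
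\[
\|h\|_{L^2(Q)}\leq C\|h\|_{L^2(Y_0)}^\nu\|h\|_{L^1(Q')}^{1-\nu}.
\]
\end{lem}

\begin{proof}
Fix $p_0\in Y_0$ and a compact connected set $Z\subset Y$ containing $Q$ and $p_0$. Choose $r>0$ so small that $B_r(p_0)\subset Y_0$ and that the closed $5r$-neighbourhood $Q'$ of $Z$ lies in $Y$. We may assume that $\|h\|_{L^1(Q')}=1$. Then $|h|\leq C$ on $B_{4r}(p)$ for all $p\in Z$, by the mean value property.

Expanding $h$ in homogeneous harmonic polynomials about $p\in Z$ gives $\|h\|_{L^2(B_t(p))}^2=\sum_{k\geq0}b_kt^{2k+m}$ for $t\leq4r$, with $b_k\geq0$. By the Cauchy-Schwarz inequality, for $|p'-p|\leq r$,
\[
\|h\|_{L^2(B_r(p'))}\leq\|h\|_{L^2(B_{2r}(p))}\leq\|h\|_{L^2(B_r(p))}^{1/2}\|h\|_{L^2(B_{4r}(p))}^{1/2}\leq C\|h\|_{L^2(B_r(p))}^{1/2}.
\]
Cover $Z$ by finitely many, say $N$, open balls of radius $r/2$ with centers in $Z$, one of which is $p_0$. As $Z$ is connected, every center is reached from $p_0$ in exactly $N$ steps of length at most $r$ through centers, if repetitions are allowed. Iterating the last inequality and summing over the cover proves the claim with $\nu=2^{-N}$.
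\end{proof}

\begin{thebibliography}{FGKRSU25}

\bibitem[Ale88]{A88} G.~Alessandrini. Stable determination of conductivity by boundary measurements. \emph{Appl. Anal.}, 27:153--172, 1988.

\bibitem[AK12]{AK12} G.~Alessandrini and K.~Kim. Single-logarithmic stability for the Calder\'on problem with local data. \emph{J. Inverse Ill-Posed Probl.}, 20:389--400, 2012.

\bibitem[Aro67]{A67} D.~G. Aronson. Bounds for the fundamental solution of a parabolic equation. \emph{Bull. Amer. Math. Soc.}, 73:890--896, 1967.

\bibitem[BR25]{BR25} H.~Baers and A.~R\"uland. Transfer of stability from the classical to the fractional anisotropic Calder\'on problem. arXiv:2510.02242, 2025.

\bibitem[BR26]{BR26} H.~Baers and A.~R\"uland. On the transfer of stability from the local to the fractional anisotropic Calder\'on problem with exterior measurements. arXiv:2604.10749, 2026.

\bibitem[Bal60]{B60} A.~V. Balakrishnan. Fractional powers of closed operators and the semigroups generated by them. \emph{Pacific J. Math.}, 10:419--437, 1960.

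\bibitem[CGR13]{CGR13} P.~Caro, A.~Garc\'ia, and J.~M. Reyes. Stability of the Calder\'on problem for less regular conductivities. \emph{J. Differential Equations}, 254:469--492, 2013.

\bibitem[CGRU23]{CGRU23} G.~Covi, T.~Ghosh, A.~R\"uland, and G.~Uhlmann. A reduction of the fractional Calder\'on problem to the local Calder\'on problem by means of the Caffarelli-Silvestre extension. arXiv:2305.04227, 2023.

\bibitem[Dav89]{D89} E.~B. Davies. \emph{Heat Kernels and Spectral Theory}. Cambridge University Press, 1989.

\bibitem[Fei24]{F21} A.~Feizmohammadi. Fractional Calder\'on problem on a closed Riemannian manifold. \emph{Trans. Amer. Math. Soc.}, 377, 2024.

\bibitem[FGKRSU25]{FGKRSU25} A.~Feizmohammadi, T.~Ghosh, K.~Krupchyk, A.~R\"uland, J.~Sj\"ostrand, and G.~Uhlmann. Fractional anisotropic Calder\'on problem with external data. arXiv:2502.00710, 2025.

\bibitem[FGKU21]{FGKU21} A.~Feizmohammadi, T.~Ghosh, K.~Krupchyk, and G.~Uhlmann. Fractional anisotropic Calder\'on problem on closed Riemannian manifolds. arXiv:2112.03480, 2021.

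\bibitem[FKU26]{FKU26} A.~Feizmohammadi, K.~Krupchyk, and G.~Uhlmann. Fractional Calder\'on problem with a potential. arXiv:2610.06766, 2026.

\bibitem[GSU20]{GSU20} T.~Ghosh, M.~Salo, and G.~Uhlmann. The Calder\'on problem for the fractional Schr\"odinger equation. \emph{Anal. PDE}, 13:455--475, 2020.

\bibitem[GU21]{GU21} T.~Ghosh and G.~Uhlmann. The Calder\'on problem for nonlocal operators. arXiv:2110.09265, 2021.

\bibitem[Nas58]{N58} J.~Nash. Continuity of solutions of parabolic and elliptic equations. \emph{Amer. J. Math.}, 80:931--954, 1958.

\bibitem[Ran95]{R95} T.~Ransford. \emph{Potential Theory in the Complex Plane}. Cambridge University Press, 1995.

\bibitem[RS20]{RS20} A.~R\"uland and M.~Salo. The fractional Calder\'on problem: low regularity and stability. \emph{Nonlinear Anal.}, 193:111529, 2020.

\bibitem[SG65]{SG65} I.~E. Segal and R.~W. Goodman. Anti-locality of certain Lorentz-invariant operators. \emph{J. Math. Mech.}, 14:629--638, 1965.

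\bibitem[ST10]{ST10} P.~R. Stinga and J.~L. Torrea. Extension problem and Harnack's inequality for some fractional operators. \emph{Comm. Partial Differential Equations}, 35:2092--2122, 2010.

\end{thebibliography}

\end{document}
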